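# Zoll magnetic systems from the mean value property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohr and Paternain proved that every Zoll magnetic system with constant curvature and constant field on a closed oriented surface has an infinite-dimensional family of non-trivial Zoll deformations. Their proof uses twistor spaces and moduli of holomorphic discs in ruled surfaces. We give a short, self-contained proof. Given an area form, attach to each point $x$ a disc $D_x$ of area one over which holomorphic functions average to their value at $x$. Differentiating this identity in $x$ shows that the curves $\{x: y\in\partial D_x\}$ are the trajectories of a Zoll magnetic system. The same argument shows that every metric on a closed oriented surface is a smooth limit of metrics carrying a Zoll magnetic field.

## 1. Introduction

### Definitions

Let $(M,g)$ be a closed connected oriented Riemannian surface with area form $dA$. Rotation by a right angle, $v\mapsto iv$, makes $M$ a Riemann surface. Let $SM\subset DM$ be the unit circle and unit disc bundles, with projection $\tau$. We write $x=\tau(v)$.

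For $\lambda\in C^\infty(SM,\mathbb R)$, a *$\lambda$-geodesic* is a unit speed solution of $\nabla_{\dot\gamma}\dot\gamma=\lambda(\dot\gamma)\,i\dot\gamma$. The corresponding flow on $SM$ is generated by $X+\lambda V$, where $X$ is the geodesic vector field and $V$ generates $v\mapsto e^{it}v$. If $\lambda$ depends only on $x$, then $(g,\lambda)$ is a *magnetic system*.

Following [BP], we call $\lambda$ *Zoll* if its flow has the same orbits as a free circle action. We call it *conformally magnetic* if
$$\lambda(v)=\beta(x)+d\sigma(iv)=\beta(x)-{*d\sigma}(v)\qquad\text{for some }\beta,\sigma\in C^\infty(M,\mathbb R).$$
By the conformal change formula for geodesic curvature, the $\lambda$-geodesics are then, up to parametrisation, those of the magnetic system $(e^{2\sigma}g,e^{-\sigma}\beta)$.

Let $\varphi\in\operatorname{Aut}(M)$ be a biholomorphism, with $\varphi^*g=J^2g$ and $J>0$. Put $\varphi_\sharp v=J^{-1}d\varphi(v)$ and
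$$(\lambda\triangleleft\varphi)(v)=J(x)\,\lambda(\varphi_\sharp v)+d\log J\,(iv).$$
By the same formula, $\varphi_\sharp$ maps the orbits of $\lambda\triangleleft\varphi$ to those of $\lambda$. The *flip* $\lambda(v)\mapsto-\lambda(-v)$ reverses all trajectories and commutes with this action.

Let $\mathbf\Lambda_{\rm mag}(g)$ be the set of Zoll conformally magnetic functions modulo $\operatorname{Aut}(M)$ and the flip. If $g$ has constant curvature $K$, every constant $c$ with $K+c^2>0$ is Zoll. The classes $[c]$ of these constants are called *trivial*.

### Known results

Non-round Zoll metrics on $S^2$ go back to Zoll [Z]. Guillemin [G] constructed general deformations of the round metric with the Nash–Moser theorem, and LeBrun and Mason [LM] did so with twistor theory. Non-trivial Zoll magnetic systems on the torus were found by Asselle and Benedetti [AB] and, with Nash–Moser methods, by Asselle, Benedetti and Berti [ABB].

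The following theorem covers all surfaces and gave the first non-trivial examples in genus at least two.

**Theorem A** (Bohr–Paternain [BP, Theorem A]). *Let $g$ have constant curvature $K$, and let $\lambda_0$ be a constant with $K+\lambda_0^2>0$. There are a $C^\infty$-neighbourhood $\mathcal U$ of $(0,0)$ in $(\Omega^1(M,\mathbb R)\cap\ker d)\times\mathbb R$ and a map $\mathcal U\to\mathbf\Lambda_{\rm mag}(g)$ sending $(0,0)$ to $[\lambda_0]$, such that the preimage of the trivial classes is contained in a finite-dimensional submanifold of $\mathcal U$.*

To my knowledge, the only previous proof is the one in [BP]. It characterises transport twistor spaces among involutive structures on $DM$, and builds blow-down maps onto ruled surfaces separately for each sign of $K$. It then shows that a moduli space of holomorphic discs of Maslov index four carries a foliation whose closed leaves persist under Lagrangian perturbations of the boundary condition.

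### What is new

We give a direct proof of the following sharper statement, from which Theorem A follows in a few lines (Section 5).

**Theorem 1.** *Let $g$, $K$ and $\lambda_0$ be as in Theorem A. There are an open neighbourhood $\mathcal V$ of $1$ in $C^\infty(M,\mathbb R_{>0})$ and a continuous map $L:\mathcal V\to C^\infty(SM,\mathbb R)$ with $L(1)=\lambda_0$ and the following properties.*

1. *Every $L(\rho)$ is conformally magnetic and Zoll.*
2. *If $L(\rho)=L(\rho')\triangleleft\varphi$, then $\rho\,dA=\varphi^*(\rho'\,dA)$. In particular, $L$ is injective.*
3. *If $[L(\rho)]$ is trivial, then $\rho\,dA$ is a constant multiple of $\varphi^*dA$ for some $\varphi\in\operatorname{Aut}(M)$.*

The proof has three steps.

* Discs with the mean value property produce a Zoll system (Section 2). This is an integration by parts.
* The Zoll system determines the area form (Section 3). This follows from Stokes' theorem.
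* The discs exist (Section 4). This is the ordinary implicit function theorem, for an equation on the circle whose linearisation is a multiple of the identity.

The argument treats all signs of $K$ at once and uses no result of [BP]. It needs no ruled surfaces, blow-ups, Fredholm theory, moduli spaces or Nash–Moser iteration. It bypasses the twistor statements [BP, Theorems B–D], which we do not reprove.

Asselle and Benedetti [AB, §2.1] asked whether every metric admits a magnetic function that makes it Zoll. Our construction shows that a dense set of metrics does.

**Theorem 2.** *For every smooth metric $G$ on $M$ there are Zoll magnetic systems $(G_\varepsilon,b_\varepsilon)$, for small $\varepsilon>0$, with $G_\varepsilon$ conformal to $G$ and $G_\varepsilon\to G$ in $C^\infty$ as $\varepsilon\to0$.*

### Sources of the ideas

Attaching a holomorphic disc to each point of $M$ is the idea of [LM] and [BP]. For the trivial systems, our map $P$ below is the blow-down map of [BP] followed by the ruling. The form $d\zeta-z^2d\bar\zeta$ in Section 3 is a $(1,0)$-form of their twistor space.

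Mean value domains are classical in the theory of Hele-Shaw flow, and are also called harmonic balls [R, HS, GR]. Ross and Witt Nyström [RW] related them, through Schwarz functions, to holomorphic discs with totally real boundary conditions. Lemma 5 is an elementary existence result in that spirit. It is proved with an equation of Bishop's type [B] and a version of the parameter trick for regularity [A].

The new observation is that moving the centre of a mean value disc produces a Zoll magnetic system.

## 2. Mean value discs give Zoll systems

In Sections 2 and 3 the metric $g$ is arbitrary. Let $\mathbb D$ be the closed unit disc. "Holomorphic on $\mathbb D$" means smooth on $\mathbb D$ and holomorphic in its interior. Area forms are smooth and positive.

**Definition.** A *mean value family* for an area form $\omega$ on $M$ is a smooth map $P:DM\to M$ with the following properties. For each $v\in SM$, the map $w_v(z)=P(zv)$ is a holomorphic immersion $\mathbb D\to M$ with
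$$w_v(0)=x,\qquad w_v'(0)=\kappa(x)\,iv,\qquad \kappa(x)>0, \tag{1}$$
and
$$\int_{\mathbb D}h\;w_v^*\omega=h(0)\qquad\text{for every holomorphic }h:\mathbb D\to\mathbb C. \tag{2}$$

We use the usual coframe $\theta_1,\theta_2,\psi$ of $SM$. Here $d\tau(\xi)=(\theta_1(\xi)+i\theta_2(\xi))\,v$ for $\xi\in T_vSM$, and $\psi$ is the Levi-Civita connection form. Thus $\psi(V)=1$, $\psi(X)=0$ and $d\theta_1=\psi\wedge\theta_2$.

**Proposition 3.** *Let $P$ be a mean value family for $\omega$. Put $p=P|_{SM}$ and $f=1/(\pi\kappa)$. There is $b\in C^\infty(M,\mathbb R)$ such that*
$$p^*\omega=f\,(\lambda_P\,\theta_1-\psi)\wedge\theta_2,\qquad \lambda_P(v)=\frac bf+d\log f\,(iv). \tag{3}$$
*The map $p:SM\to M$ is a circle bundle whose fibres are the orbits of $X+\lambda_PV$. In particular, $\lambda_P$ is conformally magnetic and Zoll, and the magnetic system $(f^2g,\,b/f^2)$ is Zoll.*

*Proof.* Put $\Omega=p^*\omega$. We first show that
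$$\Omega(\xi,V)=f\,\theta_2(\xi)\qquad\text{for all }\xi\in T_vSM. \tag{4}$$

Choose a curve $v_s$ in $SM$ with $v_0=v$ and initial velocity $\xi$. Put $\nu=w_v^*\omega$. Since $w_v$ is an immersion, we can write
$$\partial_s|_{s=0}\,w_{v_s}=Y\,w_v'$$
with $Y$ holomorphic on $\mathbb D$. Regard $Y$ also as a real vector field on $\mathbb D$. Cartan's formula gives $\partial_s|_{s=0}\,w_{v_s}^*\omega=d\,\iota_Y\nu$.

Differentiate (2) in $s$ and integrate by parts, using $dh\wedge\iota_Y\nu=h'Y\nu$. Then apply (2) to the holomorphic function $h'Y$:
$$0=\int_{\mathbb D}h\,d\,\iota_Y\nu=\int_{\partial\mathbb D}h\,\iota_Y\nu-\int_{\mathbb D}h'Y\,\nu=\int_{\partial\mathbb D}h\,\iota_Y\nu-h'(0)Y(0).$$
Along $z=e^{it}$ write $\iota_Y\nu=q(t)\,dt$. Taking $h=z^n$ with $n\ge0$, we see that $\int_0^{2\pi}e^{int}q\,dt$ equals $Y(0)$ for $n=1$ and vanishes otherwise. Since $q$ is real,
$$q(t)=\frac1\pi\operatorname{Re}\big(Y(0)e^{-it}\big).$$
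By definition, $q(0)=\omega(dp(\xi),dp(V))=\Omega(\xi,V)$. By (1), $d\tau(\xi)=Y(0)\,\kappa\,iv$, so $\operatorname{Re}Y(0)=\theta_2(\xi)/\kappa$. This proves (4).

We have $\iota_V\,d(f\theta_1)=f\theta_2$. By (4), the closed form $\Omega+d(f\theta_1)$ is therefore annihilated by $\iota_V$. So it is the pull-back of a form $b\,dA$ on $M$. Hence
$$\Omega=b\,\theta_1\wedge\theta_2-d(f\theta_1)=\big(b+df(iv)\big)\,\theta_1\wedge\theta_2-f\,\psi\wedge\theta_2,$$
which is (3).

By (3), $p^*\omega$ vanishes nowhere, and its kernel is spanned by $X+\lambda_PV$. So $p$ is a submersion with
$$\ker dp=\mathbb R\,(X+\lambda_PV). \tag{5}$$
By Ehresmann's theorem, $p$ is a fibre bundle. It is homotopic to $\tau$ through the maps $v\mapsto P(sv)$, so it is surjective on fundamental groups. Its fibres are therefore connected, and each is a single closed orbit. The period is the fibre integral of $\theta_1$, which is smooth. Multiplying $X+\lambda_PV$ by the period gives a free action of $\mathbb R/\mathbb Z$. ∎

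Note that (5) determines $\lambda_P$. If $\varphi\in\operatorname{Aut}(M)$, then $P^\varphi=\varphi^{-1}\circ P\circ\varphi_\sharp$ is a mean value family for $\varphi^*\omega$. It is constant on the orbits of $\lambda_P\triangleleft\varphi$, so
$$\lambda_{P^\varphi}=\lambda_P\triangleleft\varphi. \tag{6}$$

## 3. The Zoll system determines the area form

**Proposition 4.** *Let $P_1,P_2$ be mean value families for $\omega_1,\omega_2$. If $\lambda_{P_1}=\lambda_{P_2}$, then $P_1=P_2$ and $\omega_1=\omega_2$.*

*Proof.* Write $\lambda=\lambda_{P_1}=\lambda_{P_2}$. The bundles $p_1$ and $p_2$ have the same fibres, so $p_2=F\circ p_1$ for a diffeomorphism $F$ of $M$. Put $\mu=F^*\omega_2$. By (3),
$$p_1^*\mu=p_2^*\omega_2=(f_2/f_1)\,p_1^*\omega_1.$$
Hence $\mu$ is positive, $F$ preserves orientation, and $\int_M\mu=\int_M\omega_2$.

Consider the closed form $\Theta=P_1^*\mu-P_2^*\omega_2$ on $DM$. Its restriction to the zero section is the exact form $\mu-\omega_2$, so $\Theta$ is exact. Its pull-back to the boundary $SM$ is zero. Stokes' theorem gives
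$$0=\int_{DM}\Theta\wedge\Theta=-2\int_{DM}P_1^*\mu\wedge P_2^*\omega_2. \tag{7}$$

We show that the last integrand is non-negative. Let $\zeta$ be a local holomorphic coordinate on $M$, and let $e$ be the unit vector field with $d\zeta(e)>0$. Use the coordinates $(\zeta,z)\mapsto z\,e(\zeta)$ on $DM$. Define complex 1-forms
$$\eta_j=\frac{dP_j}{\partial_zP_j}=dz+A_j\,d\zeta+B_j\,d\bar\zeta,\qquad j=1,2.$$
The quotient may be computed in any holomorphic chart of the target, which shows that $A_j$ and $B_j$ are holomorphic in $z$. The pull-back of any area form by $P_j$ is a positive multiple of $i\eta_j\wedge\bar\eta_j$.

Put $A=A_2-A_1$ and $B=B_2-B_1$. On $|z|=1$, both $\eta_j$ annihilate $X+\lambda V$, and $d\zeta(X+\lambda V)$ is a positive multiple of $z$. Therefore $Az+B\bar z=0$ there. So $B=-z^2A$ on $|z|=1$, and hence on $|z|\le1$. This gives $\eta_2-\eta_1=A\,(d\zeta-z^2d\bar\zeta)$ and
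$$(i\eta_1\wedge\bar\eta_1)\wedge(i\eta_2\wedge\bar\eta_2)=|A|^2\,(1-|z|^4)\,(i\,dz\wedge d\bar z)\wedge(i\,d\zeta\wedge d\bar\zeta)\ \ge\ 0.$$

Now (7) forces $A\equiv0$, so $\eta_1=\eta_2$. The submersions $P_1$ and $P_2$ thus satisfy $\ker dP_1=\ker dP_2$. Near any point of the zero section we can therefore write $P_2=\Gamma\circ P_1$. Restricting to the zero section shows that $\Gamma$ is the identity. So $P_1=P_2$ near the zero section, and then everywhere, by the identity theorem in each fibre.

In particular $f_1=f_2$. By (3), $p_1^*\omega_1=p_1^*\omega_2$, and so $\omega_1=\omega_2$. ∎

## 4. Mean value discs in the plane

Fix $R>1$ and put $\mathbb D_R=\{|z|\le R\}$. Let $dm$ be the Euclidean area form. For a function $a$, write $a^t(z)=a(e^{it}z)$.

**Lemma 5.** *Let $a_0\in C^\infty(\mathbb D_R)$ be positive and radial, with $\int_{\mathbb D}a_0\,dm=1$. There is a rotation-invariant open neighbourhood $N$ of $a_0$ in $C^\infty(\mathbb D_R,\mathbb R)$, and for each $a\in N$ a holomorphic immersion $\Phi_a:\mathbb D\to\mathbb D_R$, such that:*

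* **(a)** *$\Phi_a(0)=0$, $\Phi_a'(0)>0$, and $\Phi_{a_0}(z)=z$.*
* **(b)** *$e^{it}\,\Phi_{a^t}(z)=\Phi_a(e^{it}z)$.*
* **(c)** *If $(a_y)$ is a smooth family in $N$ parametrised by a closed manifold, then $\Phi_{a_y}(z)$ is smooth in $(y,z)$. It depends continuously on the family, in the $C^\infty$ topologies.*
* **(d)** *$\int_{\mathbb D}h\;\Phi_a^*(a\,dm)=h(0)$ for every holomorphic $h$ on $\mathbb D$.*

*Proof.* **The Cauchy transform.** Fix $1<R'<R$ and a smooth radial cutoff $\chi$, supported in $|w|<R$ and equal to $1$ on $|w|\le R'$. Put
$$T_a(w)=w\int_{\mathbb C}\frac{(\chi a)(\zeta)}{w-\zeta}\,dm(\zeta),\qquad \gamma_a=\frac{T_a(w)}{2\pi i\,w}\,dw.$$
The integral is a convolution with a locally integrable kernel, so $a\mapsto T_a$ is bounded in every $C^k(\mathbb D_R)$ norm. A change of variable gives $T_{a^t}=(T_a)^t$.

For smooth $a$ the form $\gamma_a$ is smooth. Since $1/(\pi w)$ is a fundamental solution of $\partial_{\bar w}$,
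$$d\gamma_a=a\,dm\qquad\text{on }|w|<R'. \tag{8}$$
The function $T_{a_0}$ is radial, so (8) and Stokes' theorem give
$$T_{a_0}(w)=\int_{|\zeta|\le|w|}a_0\,dm\qquad(|w|<R'). \tag{9}$$

**The equation.** Let $H^1=H^1(S^1,\mathbb C)$ be the Sobolev space. It is a Banach algebra embedded in $C^0$. Let $\mathcal A\subset H^1$ be the closed real subspace of functions $u=\sum_{n\ge0}u_nz^n$ with $u_0\in\mathbb R$. We identify these functions with their extensions to the disc. Define a bounded real-linear map $\Pi:H^1\to\mathcal A$ by
$$\Pi\Big(\sum_{n\in\mathbb Z}c_nz^n\Big)=\operatorname{Re}c_0+2\sum_{n>0}\overline{c_{-n}}\,z^n.$$
It commutes with rotations, and $\Pi(\operatorname{Re}u)=u$ for $u\in\mathcal A$.

We look for $\Phi_a=ze^{u}$, where $u\in\mathcal A$ is small enough that $|e^u|<R'$ and solves
$$\mathcal F(a,u):=\Pi\big(T_a\circ(ze^u)\big)=1. \tag{10}$$

The chain rule gives $\|T\circ\Phi\|_{H^1}\le C\|T\|_{C^1}(1+\|\Phi\|_{H^1})$. Applying this bound to the terms and the integral remainder of Taylor's formula gives the standard fact that $(T,\Phi)\mapsto T\circ\Phi\in H^1$ is of class $C^k$ for $T\in C^{k+2}(\mathbb D_R)$ and $\Phi\in H^1$ with $|\Phi|<R$. Hence $\mathcal F$ is of class $C^k$ when $a$ ranges over $C^{k+2}(\mathbb D_R,\mathbb R)$.

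On the circle, $|ze^u|=e^{\operatorname{Re}u}$. So (9) gives
$$\mathcal F(a_0,0)=1,\qquad D_u\mathcal F(a_0,0)\,u=2\pi a_0(1)\,\Pi(\operatorname{Re}u)=2\pi a_0(1)\,u.$$
Apply the implicit function theorem, using rotation-invariant norms. We obtain open balls $N_3\subset C^3$ about $a_0$ and $\mathcal B\subset\mathcal A$ about $0$ with the following property. For each $a\in N_3$, equation (10) has exactly one solution $u_a\in\mathcal B$, and $D_u\mathcal F(a,u_a)$ is invertible.

Applying the theorem again at the points $(a,u_a)$ shows that $a\mapsto u_a\in\mathcal A$ is of class $C^k$ on $N_3\cap C^{k+2}$, for every $k\ge1$. Put $\Phi_a=ze^{u_a}$. Then (a) holds. Uniqueness gives $u_{a^t}=(u_a)^t$, which is (b).

**Regularity.** For a smooth family $(a_y)$ in $N_3$, the last identity gives
$$u_{a_y}(e^{it})=u_{a_y^t}(1).$$
The right side is the composition of three maps: the smooth map $(y,t)\mapsto a_y^t\in C^{k+2}$, the $C^k$ map $a\mapsto u_a$, and evaluation at $1$, which is bounded on $\mathcal A$. So it is $C^k$ in $(y,t)$, and depends continuously in $C^k$ on the family. This holds for every $k$.

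The Taylor coefficients of $u_{a_y}$ are the Fourier coefficients of these boundary values. The same smoothness and continuity therefore hold on $\mathbb D$, which proves (c). In particular,
$$N=\{a\in N_3\cap C^\infty:\ \Phi_a'\ne0\text{ on }\mathbb D\}$$
is a rotation-invariant open neighbourhood of $a_0$ in $C^\infty$.

**The mean value property.** Let $a\in N$. Equation (10) says that $T_a\circ\Phi_a|_{S^1}$ extends to a holomorphic function $S$ on $\mathbb D$ with $\operatorname{Re}S(0)=1$. The form $\Phi_a^*\gamma_a$ is a multiple of $dz$, so $dh\wedge\Phi_a^*\gamma_a=0$ for holomorphic $h$. By (8), Stokes' theorem and Cauchy's formula,
$$\int_{\mathbb D}h\;\Phi_a^*(a\,dm)=\int_{\partial\mathbb D}h\;\Phi_a^*\gamma_a=\frac1{2\pi i}\int_{\partial\mathbb D}h\,S\Big(\frac1z+u_a'\Big)dz=h(0)S(0).$$
Taking $h=1$ shows that $S(0)$ is real. So $S(0)=1$, which proves (d). ∎

## 5. Proofs of the theorems

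Let $g$ have constant curvature $K$. Equip $\{\zeta\in\mathbb C:1+K|\zeta|^2>0\}$ with the metric
$$\frac{4\,|d\zeta|^2}{(1+K|\zeta|^2)^2}.$$
This is the universal cover of $M$, with one point removed if $K>0$. For $v\in SM$, let $e_v$ be the unique orientation-preserving local isometry from this model to $M$ with $e_v(0)=x$ and $e_v'(0)=2iv$. It is holomorphic in $\zeta$ and smooth in $(v,\zeta)$, and it satisfies $e_{e^{it}v}(\zeta)=e_v(e^{it}\zeta)$.

### From the plane to the surface

Let $r$ be a smooth positive function on $M$ with $1+KR^2r^2>0$. Put $E_v(z)=e_v(r(x)z)$ for $z\in\mathbb D_R$. Given an area form $\omega$, write $E_v^*\omega=a_v\,dm$. Suppose that all the $a_v$ lie in one neighbourhood $N$ from Lemma 5. Then
$$P(zv)=E_v\big(\Phi_{a_v}(z)\big)\qquad(v\in SM,\ z\in\mathbb D) \tag{11}$$
is a mean value family for $\omega$.

Indeed, $a_{e^{it}v}=a_v^t$, so $P$ is well defined by (a) and (b). It is smooth by (c), as one sees by letting $v$ be a local unit vector field. Property (2) is (d). Property (1) follows from (a), with
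$$\kappa(x)=2r(x)\,\Phi_{a_v}'(0). \tag{12}$$

### The trivial systems

Call a constant $c$ *admissible* if $K+c^2>0$ and at least one of $K$ and $c$ is positive. Then
$$r_c=\frac1{c+\sqrt{K+c^2}}>0,\qquad 1+Kr_c^2>0,$$
and the counterclockwise circle $|\zeta|=r_c$ has geodesic curvature $(1-Kr_c^2)/(2r_c)=c$.

Let $\omega_c$ be the constant multiple of $dA$ for which $e_v^*\omega_c$ gives the disc $|\zeta|\le r_c$ area one. The form $e_v^*\omega_c$ is rotation invariant. By the ordinary mean value theorem,
$$P_c(zv)=e_v(r_cz)$$
is a mean value family for $\omega_c$.

In the universal cover, the $c$-geodesic through $v$ is a circle congruent to $|\zeta|=r_c$. Its centre is reached by travelling one radius in the direction $iv$, so it projects to $e_v(r_c)=P_c(v)$. Thus $P_c$ is constant on the orbits of $X+cV$. By (5),
$$\lambda_{P_c}=c. \tag{13}$$

### Proof of Theorem 1

Composing $L$ with the flip replaces $\lambda_0$ by $-\lambda_0$ and preserves properties 1–3. So we may assume $\lambda_0\ge0$, and then $\lambda_0$ is admissible.

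Take $r\equiv r_{\lambda_0}$, and choose $R>1$ with $1+KR^2r^2>0$. Then $E_v^*\omega_{\lambda_0}=a_0\,dm$, where $a_0$ is independent of $v$ and satisfies the hypotheses of Lemma 5. For $\omega=\rho\,\omega_{\lambda_0}$ we have $a_v=(\rho\circ E_v)\,a_0$. Since $SM$ is compact, all the $a_v$ lie in $N$ when $\rho$ lies in a small open neighbourhood $\mathcal V$ of $1$.

Let $P$ be the family (11), and define $L(\rho)=\lambda_P$. By (c), $p^*\omega$ depends continuously on $\rho$, so $L$ is continuous by (3). For $\rho=1$ we have $P=P_{\lambda_0}$, so $L(1)=\lambda_0$ by (13). If $K\le0$, then $\lambda_0>0$, and we shrink $\mathcal V$ so that $L(\rho)>0$ for all $\rho\in\mathcal V$.

Property 1 is Proposition 3. Property 2 follows from (6) and Proposition 4.

For property 3, suppose that $[L(\rho)]$ is trivial. The flip commutes with $\triangleleft$ and sends $c$ to $-c$. Hence
$$L(\rho)=c\triangleleft\varphi=cJ+d\log J\,(iv)$$
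for some $\varphi\in\operatorname{Aut}(M)$ and some constant $c$ with $K+c^2>0$. If $K\le0$, then $L(\rho)>0$, and adding the values at $v$ and $-v$ gives $c>0$. So $c$ is admissible in every case.

By (6) and (13), $P_c^\varphi$ is a mean value family for $\varphi^*\omega_c$ whose function is $c\triangleleft\varphi=\lambda_P$. Proposition 4 gives $\rho\,\omega_{\lambda_0}=\varphi^*\omega_c$, which is property 3. ∎

### Proof of Theorem A

For a closed 1-form $\alpha$ and $\ell\in\mathbb R$, put
$$\rho_{\alpha,\ell}=1+\ell+{*d{*\alpha}}.$$
Let $\mathcal U=\{(\alpha,\ell):\rho_{\alpha,\ell}\in\mathcal V\}$, and send $(\alpha,\ell)$ to $[L(\rho_{\alpha,\ell})]$. This map is continuous and sends $(0,0)$ to $[\lambda_0]$. Suppose that the image of $(\alpha,\ell)$ is trivial. By property 3, $\rho_{\alpha,\ell}$ is a constant multiple of $J^2$, where $\varphi^*g=J^2g$ for some $\varphi\in\operatorname{Aut}(M)$.

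If $K\le0$, every automorphism is an isometry, so $\rho_{\alpha,\ell}$ is constant. Since $d{*\alpha}$ has integral zero, it vanishes, and $\alpha$ is harmonic. Thus $(\alpha,\ell)$ lies in a fixed linear subspace of dimension $2\operatorname{genus}(M)+1$.

If $K>0$, take a stereographic coordinate $\zeta$ in which $g$ is a constant multiple of $|d\zeta|^2/(1+|\zeta|^2)^2$. Then $\varphi$ is the Möbius map of a matrix $(m_{jk})\in SL_2(\mathbb C)$, and
$$J^{-1}=\frac{|m_{11}\zeta+m_{12}|^2+|m_{21}\zeta+m_{22}|^2}{1+|\zeta|^2}.$$
So $\rho_{\alpha,\ell}^{-1/2}$ lies in the four-dimensional space
$$\mathcal E=(1+|\zeta|^2)^{-1}\operatorname{span}_{\mathbb R}\{1,\operatorname{Re}\zeta,\operatorname{Im}\zeta,|\zeta|^2\}.$$
On the sphere, closed 1-forms are exact, and the Laplacian is an isomorphism on smooth functions of mean zero. Hence $(\alpha,\ell)\mapsto\rho_{\alpha,\ell}^{-1/2}$ is a diffeomorphism from $\mathcal U$ onto an open subset of $C^\infty(M,\mathbb R)$. The preimage of $\mathcal E$ is therefore a four-dimensional submanifold of $\mathcal U$, and it contains $(\alpha,\ell)$. ∎

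### Proof of Theorem 2

By uniformisation, $G=\rho g$ with $g$ of constant curvature $K$ and $\rho>0$. In the construction (11), take
$$R=2,\qquad r=\frac{\varepsilon}{2\sqrt\rho},\qquad \omega=\frac{\rho\,dA}{\pi\varepsilon^2}.$$
Then
$$a_v(z)=\frac{\rho\big(e_v(r(x)z)\big)}{\pi\,\rho(x)\,\big(1+Kr(x)^2|z|^2\big)^2},$$
which tends to $1/\pi$ in $C^\infty(SM\times\mathbb D_R)$ as $\varepsilon\to0$. So Lemma 5 applies with $a_0=1/\pi$, and (11) is a mean value family for all small $\varepsilon$.

By Proposition 3, the metric $(\pi\kappa)^{-2}g$ carries a Zoll magnetic function. After rescaling that function, so does any constant multiple of the metric. By (12), one such multiple is
$$G_\varepsilon=\varepsilon^2\kappa^{-2}g=\Phi_{a_v}'(0)^{-2}\,G.$$
By (a) and (c), $\Phi_{a_v}'(0)\to1$ in $C^\infty$. Hence $G_\varepsilon\to G$. ∎

## References

[A] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91–107.

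[AB] L. Asselle and G. Benedetti, *Integrable magnetic flows on the two-torus: Zoll examples and systolic inequalities*, J. Geom. Anal. 31 (2021), 2924–2940.

[ABB] L. Asselle, G. Benedetti and M. Berti, *Zoll magnetic systems on the two-torus: a Nash–Moser construction*, arXiv:2304.02765.

[B] E. Bishop, *Differentiable manifolds in complex Euclidean space*, Duke Math. J. 32 (1965), 1–21.

[BP] J. Bohr and G. P. Paternain, *Zoll magnetic structures and ruled surfaces*, arXiv:2606.25173.

[G] V. Guillemin, *The Radon transform on Zoll surfaces*, Adv. Math. 22 (1976), 85–119.

[GR] B. Gustafsson and J. Roos, *Partial balayage on Riemannian manifolds*, arXiv:1605.03102.

[HS] H. Hedenmalm and S. Shimorin, *Hele-Shaw flow on hyperbolic surfaces*, J. Math. Pures Appl. 81 (2002), 187–222.

[LM] C. LeBrun and L. J. Mason, *Zoll manifolds and complex surfaces*, J. Differential Geom. 61 (2002), 453–535.

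[R] S. Richardson, *Hele Shaw flows with a free boundary produced by the injection of fluid into a narrow channel*, J. Fluid Mech. 56 (1972), 609–618.

[RW] J. Ross and D. Witt Nyström, *The Hele-Shaw flow and moduli of holomorphic discs*, Compos. Math. 151 (2015), 2301–2328.

[Z] O. Zoll, *Über Flächen mit Scharen geschlossener geodätischer Linien*, Math. Ann. 57 (1903), 108–133.
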